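\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\sseek}{\mathsf{seek}}
\newcommand{\scarry}{\mathsf{carry}}
\newcommand{\sread}{\mathsf{read}}
\newcommand{\sback}{\mathsf{back}}
\newcommand{\rE}{\mathrel{E}}

\title{Dynamical isomorphism of reversible cellular automata is $\Sigma^1_1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

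\begin{document}
\maketitle

\begin{abstract}
We show that it is $\Sigma^1_1$-complete to decide whether two reversible one-dimensional cellular automata are conjugate by a homeomorphism. This confirms a conjecture suggested by Salo, who proved that the problem is $\Sigma^0_1$-hard. More strongly, every $\Sigma^1_1$ equivalence relation on the natural numbers reduces computably to dynamical isomorphism. The reduction works over every nontrivial alphabet and takes its values in a fixed finitely-generated group. Equivalent numbers give automata that are conjugate by an involution, and inequivalent numbers give automata neither of which embeds in the other. It follows that a single isomorphism class can be $\Sigma^1_1$-complete, and that isomorphic automata need not admit a hyperarithmetical isomorphism.
\end{abstract}

\section{Introduction and main results}

A basic problem of topological dynamics is to tell when two systems differ only by a change of coordinates. Its difficulty depends on how much information the change of coordinates can hold. An isomorphism between subshifts is a block map, hence a finite object, so isomorphism of subshifts of finite type is semidecidable. For general homeomorphisms of Cantor space, isomorphism is as complicated as that of arbitrary countable structures \cite{CaGa01}, and it is complete analytic even for minimal systems \cite{DeGaKaKuKw26}. On the effective side, Westrick \cite{We13} showed that conjugacy of computable interval maps is $\Sigma^1_1$-complete. In these hardness results, the system can be designed separately at each of infinitely many scales.

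Cellular automata lie between the two extremes. A cellular automaton is given by one finite rule, applied everywhere, but an isomorphism between two of them need not commute with the shift and need not have a finite description. Epperlein \cite{Ep17} studied such isomorphisms and raised the question of decidability. Jalonen and Kari \cite{JaKa20} proved undecidability for general one-dimensional cellular automata. Salo \cite{Sa20} proved it for reversible cellular automata (\emph{RCA}), inside a finitely-generated (f.g.) group of them. His method has recently been adapted to time-symmetry \cite{GaSa26} and to topological conjugacy in the Brin--Thompson groups \cite{Sa26}.

In all of these reductions, the positive instances are conjugate by a map that is itself given by a local rule. An argument of this kind cannot give more than $\Sigma^0_1$-hardness, while the obvious upper bound for dynamical isomorphism is $\Sigma^1_1$. Salo \cite[Section~1.2]{Sa20} left the exact complexity open and suggested the conjecture that, for RCA on full shifts, the upper bound is attained. We know of no lower bound beyond $\Sigma^0_1$-hardness in the literature, even without reversibility.

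In this paper we prove the conjecture. We do so in the strong sense of \cite{FFHKMM12}, where one reduces equivalence relations to each other by a computable map applied to the two arguments separately.

There are two obstacles. First, an RCA acts on all configurations, most of which encode no meaningful computation. Our isomorphisms change only legal runs of a one-head machine. The machine sweeps everything it has read toward infinity, so the change fades out at the boundary of the set of legal runs. Second, every computation occurs at every position, and a continuous map has no room to make nonlocal changes to computations that reach the origin from arbitrarily far away. We therefore give each computation a left half and a right half, and share the index $n$ of the automaton between them as in a one-time pad: the halves hold binary sequences that differ exactly in position $n$. One can change $n$ by rewriting either half, and we always rewrite the half that points away from the origin.

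\subsection{Main results}

Write $\Aut(A^\Z)$ for the group of RCA over the alphabet $A$. Our main theorem is the following.

\begin{theorem}
\label{thm:Main}
Let $A$ be a finite alphabet with $|A| \geq 2$, and let $X = A^\Z$. There is a finitely-generated group $G \leq \Aut(X)$ with the following property. For every $\Sigma^1_1$ equivalence relation $E$ on $\N$ there is a computable function $\alpha : \N \to G$ such that for all $m, n \in \N$, the following are equivalent:
\begin{enumerate}
\item $m \rE n$,
\item $\alpha(m) = h \circ \alpha(n) \circ h$ for some involution $h \in \Homeo(X)$,
\item the $\Z$-systems $(X, \alpha(m))$ and $(X, \alpha(n))$ are isomorphic,
\item $(X, \alpha(m))$ embeds into $(X, \alpha(n))$.
\end{enumerate}
\end{theorem}

The values of $\alpha$ are given as words over the generators of $G$, from which local rules can be computed.

The main theorem of \cite{Sa20} gives two sequences of RCA whose $n$th members are isomorphic if and only if the $n$th program halts. Theorem~\ref{thm:Main} replaces the halting problem by the hardest problem possible. Salo's list of equivalent conditions also includes conjugacy in $\Aut(X)$ and periodicity. These are $\Sigma^0_1$ conditions, so they cannot be added to our list. His theorem also covers subshifts that simulate a full shift, while ours is proved only for full shifts.

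Several of our tools are borrowed. From \cite{Sa20} we take the idea of a blinking cell that a passing head turns on or off, and of detecting this from the periodic points in an orbit closure (see also \cite{GaSa26}). The trees of Lemma~\ref{lem:Trees} are built by the method of \cite{FFHKMM12}. Other standard devices are credited where they appear.

\subsection{Corollaries and alternate wordings}

Let $X$ and $G$ be as in Theorem~\ref{thm:Main}.

\begin{corollary}
\label{cor:Complete}
Given $f, g \in \Aut(X)$, it is $\Sigma^1_1$-complete to decide whether $(X, f)$ and $(X, g)$ are isomorphic, and also whether the first embeds into the second. There is a fixed $\beta \in G$ such that already $\{g \in G \;|\; (X, g) \cong (X, \beta)\}$ is $\Sigma^1_1$-complete.
\end{corollary}

\begin{proof}
A continuous map is coded by a sequence of finite tables, and being an isomorphism or an embedding is an arithmetical property of the code. This gives the upper bounds. Let $L \ni 0$ be a $\Sigma^1_1$-complete set, let $E$ be the equivalence relation whose only nontrivial class is $L$, and take $\beta = \alpha(0)$.
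\end{proof}

The same upper bound holds without reversibility, so this also settles the complexity of isomorphism for general one-dimensional cellular automata.

\begin{corollary}
There are $f, g \in G$ that are conjugate in $\Homeo(X)$, but not by any hyperarithmetical homeomorphism.
\end{corollary}

\begin{proof}
The existence of a hyperarithmetical conjugacy is a $\Pi^1_1$ condition, by Kleene's theorem on quantification over hyperarithmetical reals \cite{Sacks}. A $\Sigma^1_1$-complete set is not $\Pi^1_1$.
\end{proof}

\section{Definitions and conventions}

We have $0 \in \N$, and words are indexed from $0$. The prefix of length $m$ of $\xi$ is $\xi|m$, and $\epsilon$ is the empty word. We write $C = \{0,1\}^\N$ for Cantor space. An \emph{involution} is a map whose square is the identity.

A \emph{system} $(Y, F)$ is a compact metric space with a homeomorphism. An \emph{embedding} is an injective continuous map intertwining the homeomorphisms, and an \emph{isomorphism} is a surjective embedding. \emph{Period} always means least period. We write $\omega^+(z)$ and $\omega^-(z)$ for the sets of limit points of $F^t(z)$ as $t \to \infty$ and $t \to -\infty$. Two points $y, z$ are \emph{asymptotic} if $\dist(F^t y, F^t z) \to 0$ as $|t| \to \infty$. We also use the metric
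\[ \dist_\infty(y, z) = \sup_{t \in \Z} \dist(F^t y, F^t z). \]

A \emph{tree} is a nonempty prefix-closed set of finite words over $\N$, or over a set effectively identified with $\N$. It is \emph{ill-founded} if it has an infinite branch. The \emph{rank} of a node is $\infty$ if the node lies on an infinite branch, and is otherwise the least ordinal exceeding the ranks of its children. We regard $\infty$ as larger than every ordinal. The rank of a tree is that of its root. The product $S * T$ consists of the pairs of nodes of equal length, and the rank of a pair is the minimum of the two ranks.

We use the following standard facts \cite{Sacks}. For every $\Sigma^1_1$ set $L$ there are uniformly computable trees $T_n$ such that $T_n$ is ill-founded exactly when $n \in L$. In a computable tree, every rank other than $\infty$ is less than $\CK$. There is a computable linear order which is not a well-order and whose maximal well-ordered initial segment has type $\CK$ \cite{Ha68}.

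\subsection{Changing the alphabet}

We will work over a large alphabet $B$ with a distinguished \emph{wall} symbol $\#$, and we will need an inert Cantor set as a second coordinate. The usual marker encoding \cite{BoLiRu88,KiRo90} removes the large alphabet and provides the Cantor set at the same time. Let $\Aut_\#(B^\Z)$ be the group of RCA that never change the set of positions of walls.

\begin{lemma}
\label{lem:Encoding}
Let $|A|, |B| \geq 2$. There are a homomorphism $g \mapsto \hat g$ from $\Aut_\#(B^\Z)$ to $\Aut(A^\Z)$, and a homeomorphism $A^\Z \to B^\Z \times C$ which conjugates $\hat g$ to $g \times \ID$ for all $g$.
\end{lemma}

\begin{proof}
Assume $0, 1 \in A$. For large $k$, choose a set of \emph{code words} in $110\{00,10\}^k$ and identify it with $(B \setminus \{\#\}) \times \{0,1\}$. We call the second component the dummy bit. Distinct occurrences of code words cannot overlap. Thus $x \in A^\Z$ splits uniquely into \emph{tokens}, namely code words and single leftover letters. Number the tokens so that token $0$ covers the origin. Reading $B$-components of code words, and reading leftover letters as $\#$, we get $\tau(x) \in B^\Z$. To define $\hat g(x)$, replace the $B$-components by those of $g(\tau(x))$. This gives a homomorphism into $\Aut(A^\Z)$.

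Fix $b_0 \in B \setminus \{\#\}$. Let $P = \{b_0, \#\}^\Z$ and $S = \tau^{-1}(P)$, and let $p : S \to P$ be the restriction of $\tau$. A point $x$ is determined by $\tau(x)$ together with the point of $S$ obtained by resetting all $B$-components to $b_0$. Any two points of $B^\Z$ and $S$ with the same wall positions arise in this way, and $\hat g$ acts only on the first. So it suffices to find a homeomorphism $S \to P \times C$ with first component $p$.

The map $p$ is open and onto. Indeed, fix the tokens numbered $-r, \ldots, r$ of a point. Any pattern of further tokens can be realized by using $0$ for leftover letters on the left and $1$ for those on the right. This creates no extra code words, since code words begin with $1$ and end with $0$. Also, no fiber of $p$ has isolated points. If there are infinitely many code words, we can flip a distant dummy bit. Otherwise we can replace a distant right tail by either $1^\infty$ or $1^{2k+3} 0 1^\infty$.

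Call a clopen set $O \subset S$ \emph{full} if $p(O) = P$. Let $O$ be full and $Z \subset S$ clopen. Over a point of $P$, cut the fiber of $O$ into two nonempty parts, using $Z$ if $Z$ does cut it, and some other clopen set if not. As $p$ is open and closed, the same choice works over a clopen neighborhood of the point. By compactness, $O$ splits into two full sets, each of whose fibers is contained in $Z$ or disjoint from it. Start from $S$ and split all pieces repeatedly, with $Z$ running through the clopen sets. This defines a continuous map $S \to C$ that is bijective on each fiber of $p$, as required.
\end{proof}

\section{Isomorphism of reversible cellular automata}

Fix a $\Sigma^1_1$ equivalence relation $E$ on $\N$. We construct RCA $f_e$, $e \in \N$, such that $f_e \times \ID_C$ and $f_{e'} \times \ID_C$ are isomorphic exactly when $e \rE e'$.

\subsection{Trees and inputs}

Let $V \leq \Z_2^\N$ be the group of finitely supported sequences, with standard basis $(\delta_n)_n$. Let $V_E$ be the subgroup generated by the $\delta_m + \delta_n$ with $m \rE n$. It is a $\Sigma^1_1$ set. The support of each of its elements meets every $E$-class in an even number of points, so
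\[ \delta_m + \delta_n \in V_E \iff m \rE n. \]

The next lemma adapts the construction of rank-saturated trees in \cite{FFHKMM12}.

\begin{lemma}
\label{lem:Trees}
There are uniformly computable trees $S_u$, $u \in V$, such that
\begin{itemize}
\item $S_u$ is well-founded if $u \notin V_E$, and has uncountably many infinite branches if $u \in V_E$,
\item $S_u$ and $S_{u + \gamma}$ are isomorphic whenever $\gamma \in V_E$.
\end{itemize}
\end{lemma}

\begin{proof}
Take uniformly computable trees $T_v$ which are ill-founded exactly for $v \in V_E$. Let $T'_u$ have one child of the root for each decomposition $u = v_1 + \cdots + v_k$ with $k \geq 1$, and let the subtree at that child be $T_{v_1} * \cdots * T_{v_k}$. Then $T'_u$ is ill-founded if and only if $u \in V_E$. If $\gamma \in V_E$, appending $\gamma$ to a decomposition does not change the rank of the product. Hence $\rk(T'_{u+\gamma}) \geq \rk(T'_u)$, and by symmetry the ranks are equal.

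Let $T^H$ be the tree of finite strictly decreasing sequences in Harrison's order, and put $S_u = T'_u * T^H * \N^*$. This tree has the same rank as $T'_u$. A node of $T^H$ of rank $\rho$ has a child of each rank $\rho' < \min(\rho, \CK)$, and also one of rank $\infty$ if $\rho = \infty$. By the minimum formula, a node of $S_u$ of rank $\rho$ has infinitely many children of each of these ranks, and it has no others. Two trees with this property and with equal rank are isomorphic, by matching children of equal rank level by level. If the rank is $\infty$, there are uncountably many infinite branches.
\end{proof}

For a tree $S$, let $Z(S) \subset C$ be the set of all $y$ such that $(n_1, \ldots, n_k) \in S$ whenever $0^{n_1} 1 \cdots 0^{n_k} 1$ is a prefix of $y$. Its points correspond to the nodes and the infinite branches of $S$. A basic open set consists of the nodes and branches extending a given node, minus those extending finitely many given children of it. Isomorphic trees thus give homeomorphic spaces. The space $Z(S_u)$ is uncountable if and only if $u \in V_E$.

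Our \emph{input alphabet} is $I = \{0,1\} \times \{0,1,2\} \times \{0,1\}$. The three components of a letter are its \emph{public bit}, its \emph{private symbol} and its \emph{mark}. We write finite and infinite words over $I$ as triples $(u, x, s)$. There are two \emph{sides}, $L$ and $R$. For $u \in V$, we say that $(u, s)$ is
\begin{itemize}
\item \emph{$L$-admissible} if $s = 0^i 1 0^\infty$ for some $i$, and then its tree is $S_u$,
\item \emph{$R$-admissible} if $s = 0^i 1^{2^m} 0^\infty$ for some $i, m$, and then its tree is $S_{u + \delta_m}$.
\end{itemize}
Let $n(u,s)$ be the least $n$ such that $u$ and $s$ vanish from position $n$ on. For $d \in \{L, R\}$, let $K_d \subset I^\N$ consist of
\begin{itemize}
\item all words $(u, 0^\infty, s)$, with $u, s \in \{0,1\}^\N$ arbitrary, and
\item all words $(u, 0^{n(u,s)} 1 y, s)$ where $(u,s)$ is $d$-admissible with tree $S$, and $y \in Z(S)$.
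\end{itemize}
Once the first private $1$ is seen, the sequences $u$ and $s$ and the tree are determined. So $K_d$ is defined by a decidable set of forbidden prefixes.

A \emph{queue automaton} has a finite state set $Q$, a finite queue alphabet $\Delta$, an initial state $q_0$, an initial queue $g_0 w_0$ with $g_0 \in \Delta$ and $w_0 \in \Delta^2$, and a partial transition function
\[ \theta : Q \times \Delta \times I \to Q \times \Delta^2. \]
In each step it reads one input letter, removes the first symbol of the queue, and appends two symbols. If the transition is undefined, it \emph{rejects} that letter and stops. A word \emph{survives} if none of its letters is rejected.

\begin{lemma}
\label{lem:Queue}
For each side $d$ there is a queue automaton $\theta_d$ such that
\begin{enumerate}
\item the surviving infinite words are exactly those of $K_d$,
\item a surviving finite word has no private symbol $2$, and its public bits and marks vanish from the position of its first private $1$ on,
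\item the state $q$ determines the last public bit read, denoted $\pub(q)$, and $\pub(q_0) = 0$,
\item $\theta_d$ is injective and never outputs the state $q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the two appended symbols the children of the removed one. Divide the computation into rounds, where a round ends when all symbols present at its beginning have been removed. The automaton detects this from a flag on the last symbol, which is passed to its second child. Every symbol has a storage field. A first child inherits the field of its parent, and a second child stores the letter just read. At the beginning of round $j'$, the queue then holds all the input read so far: the letter read at step $i$ of round $j < j'$ is in position $(2i+1) 2^{j'-j-1}$.

The other fields are used in phases, each consisting of whole rounds. At the beginning of a phase, all $n$ symbols of the queue are declared live. After that, exactly the first children of live symbols are live. The live symbols form a circular tape of length $n$, which the finite control traverses once per round. On such a tape it can simulate any deterministic linear-space Turing machine, a left move being simulated by rotating the work tape under the simulated head. We simulate a machine which decodes the stored input, enumerates forbidden prefixes of $K_d$ for $n$ steps, and checks whether the input begins with one of them. If it does, the automaton rejects. Otherwise a new phase starts. Every phase is finite and $n$ tends to infinity, so the first item holds.

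The second and third items are obtained by running a finite automaton in parallel, which rejects no prefix of a word in $K_d$. For the fourth, use a new initial state and record the history, as in \cite{Be73}. That is, give each queue symbol one more field, and replace each transition $(q, g, \lambda) \mapsto (q', g_1 g_2)$ by the transitions
\[ (q, (g, r), \lambda) \mapsto \big(q', (g_1, r) \, (g_2, (q, g, \lambda))\big). \qedhere \]
\end{proof}

We suppress the dependence of $Q, \Delta, q_0, g_0, w_0$ on the side.

\subsection{The main construction}

We first define a partial one-head machine $M$. A tape cell is either a \emph{center}, or has a side $d \in \{L,R\}$, a mark $s \in \{0,1\}$ and a \emph{content}. Centers, sides and marks never change. A content is one of the following: a word over $\Delta$ of length at most two, a pair in $Q \times \Delta^2$, or a pair consisting of a public bit and a private symbol. A cell with content $\epsilon$ is \emph{blank}. A cell with content of the third kind is \emph{fresh}, and its content and mark together form a letter of $I$.

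The head has a state and a bit $b$. The transitions are as follows, where $g \in \Delta$, $w \in \Delta^*$, and $\bar d$ is the side opposite to $d$.
\[
\begin{array}{c|ll|ll|l}
 & \text{state} & \text{cell} & \text{new state} & \text{new cell} & \\ \hline
1 & \sseek_d & \epsilon & \sseek_d & \epsilon & \\
2 & \sseek_d & gw & \scarry_d(g) & w & |w| \leq 1 \\
3 & \scarry_d(g) & w & \scarry_d(g) & w & |w| = 2 \\
4 & \scarry_d(g) & (q, w) & \sread_d(g, q) & w & \\
5 & \sread_d(g, q) & \text{fresh, letter } \lambda & \sback_d & (q', w') & \theta_d(q, g, \lambda) = (q', w') \\
6 & \sback_d & w & \sback_d & w & |w| \leq 2 \\
7 & \sback_d & \text{center} & \sseek_{\bar d} & \text{center} &
\end{array}
\]
Rows 1--6 apply only in cells of side $d$. Row 5 adds $\pub(q) + \pub(q')$ to $b$ modulo $2$, and the other rows preserve $b$. After a transition the head moves one cell. It moves in direction $d$ if the new state is $\sseek_d$, $\scarry_d$ or $\sread_d$, and in direction $\bar d$ if the new state is $\sback_d$.

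A \emph{machine configuration} consists of a finite or infinite interval of $\Z$, a tape on this interval, and the position, state and bit of the head. The map $M$ is undefined if no row applies or if the head would leave the interval. The table is injective and the new state determines the direction of the move. So $M$ is a partial injection, and its inverse is also local.

A machine configuration is \emph{initial, with center $i$}, if
\begin{itemize}
\item its interval contains $[i-2, i+2]$, and cell $i$ is a center,
\item the cells $i \pm 1$ contain $g_0$ and the cells $i \pm 2$ contain $(q_0, w_0)$, and these four cells are unmarked, of side $L$ on the left and side $R$ on the right,
\item the head is at $i-1$ in state $\sback_L$, and $b = 0$.
\end{itemize}
Let $\Init$ be the set of initial configurations. They have no $M$-preimages, since $q_0$ is never written. Hence a machine configuration has at most one representation $M^t(\zeta)$ with $\zeta \in \Init$ and $t \geq 0$. The sequence $\zeta, M(\zeta), M^2(\zeta), \ldots$ is the \emph{run} of $\zeta$. The \emph{input of $\zeta$ on side $d$} is the longest word, finite or infinite, spelled by consecutive fresh cells of side $d$, starting at distance $3$ from the center and reading in direction $d$.

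\begin{lemma}
\label{lem:Runs}
In the run of an initial configuration with center $i$, the head steps onto the center and then works in stages $k = 0, 1, \ldots$, as follows.
\begin{enumerate}
\item In stage $k$ it walks to $i + k + 3$, then to $i - k - 3$, and returns to $i$ at time $t_k = 1 + 2(k+1)(k+6)$. At the two turning points, $\theta_R$ and $\theta_L$ read letter $k$ of their inputs. The run ends at the first letter that is missing or rejected.
\item The bit $b$ is always the sum of the last public bits read on the two sides.
\item After stage $k$, the cells at distance between $1$ and $k/2$ from the center are blank, and the head crosses them only in the states $\sseek_d$ and $\sback_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, at the beginning of stage $k$ the first $k+2$ cells on side $d$ hold some blanks followed by the queue of $\theta_d$ after $k$ steps. The queue is cut into words of length two, except that the first word may have length one, and the last cell also holds the state. The queue has $k+3$ symbols, so it occupies at least two cells. Rows 1 and 2 remove its first symbol. Rows 3 and 4 bring this symbol and the state to the next cell, row 5 performs the step of $\theta_d$, and rows 6 and 7 lead to the other side. All three items follow.
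\end{proof}

We turn $M$ into an RCA by the standard method of arrows and time reversal \cite{KaOl08}. The alphabet $B$ consists of the wall $\#$ and of all symbols with the following three layers:
\begin{itemize}
\item a tape cell of $M$;
\item one of the arrows $\rightarrow$, $\leftarrow$, or a \emph{head}, which holds a state and a bit of $M$, a \emph{sign} in $\{+,-\}$, and a \emph{register} in $\{0,1\}^3$;
\item an \emph{auxiliary} layer, with a \emph{clock} in $\Z_6$, an on/off \emph{switch}, and two \emph{belt bits}, upper and lower.
\end{itemize}
Two adjacent cells are \emph{linked} if their second layers read $(\rightarrow, \rightarrow)$, $(\rightarrow, \text{head})$, $(\text{head}, \leftarrow)$ or $(\leftarrow, \leftarrow)$. A \emph{zone} is a maximal interval of linked non-wall cells. A zone has at most one head, and if it has one then it holds a signed machine configuration $(\zeta, \pm)$ on that interval. Moving a head within its zone, and updating the arrows to point at it, does not change any zone.

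Define $f \in \Aut_\#(B^\Z)$ by applying
\[
(\zeta, +) \mapsto \begin{cases} (M\zeta, +) & \text{if defined,} \\ (\zeta, -) & \text{otherwise,} \end{cases}
\qquad
(\zeta, -) \mapsto \begin{cases} (M^{-1}\zeta, -) & \text{if defined,} \\ (\zeta, +) & \text{otherwise} \end{cases}
\]
in every zone with a head. Registers travel with their heads, and nothing else changes.

A set of (possibly signed) machine configurations is \emph{local} if membership is determined by a bounded window around the head, independently of its position. For a local set $D$ of unsigned configurations, let $r_D$ be the RCA that flips the sign in every zone whose machine configuration is in $D$. A \emph{checkpoint} is a machine configuration whose head is on a center in state $\sback_L$. Let
\[ D_e = \{\text{checkpoints with } b = 1\} \;\triangle\; M^{t_e}(\Init). \]
This is a local set of checkpoints. The checkpoints of a run occur at time $1$, where it is not in $D_e$, and at the times $t_k$. If the inputs have public bits $u^L$ and $u^R$, then by Lemma~\ref{lem:Runs}
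\begin{equation}
\label{eq:Gate}
\text{the run is in $D_e$ at time $t_k$} \iff u^L_k + u^R_k \neq (\delta_e)_k.
\end{equation}

Finally, let $a$ be the RCA that performs the following reversible operations in order.
\begin{enumerate}
\item In every zone holding $(\zeta, +)$ with $\zeta \in \Init$, toggle the switch at the center of $\zeta$.
\item Add $2$ to the clock of every marked $L$-cell and of every center whose switch is on. Add $3$ to the clock of every marked $R$-cell.
\item In every maximal interval of marked $R$-cells, called a \emph{belt}, move the upper bits one step right and the lower bits one step left. At a right end the upper bit becomes the lower bit. At a left end the lower bit is complemented and becomes the upper bit.
\item Flip the first register bit of every head.
\end{enumerate}
A belt of length $\ell$ is complemented after $2\ell$ steps. So on a belt of length $2^m$, every content has period exactly $2^{m+2}$.

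\begin{definition}
Let $f_e = a \circ r_{D_e} \circ f$, and let $F_e = f_e \times \ID$, acting on $Y = B^\Z \times C$.
\end{definition}

Suppose a zone holds $(\zeta, +)$ at time $0$, with $\zeta \in \Init$. Say that $\zeta$ is \emph{successful} for $e$ if its run is infinite and avoids $D_e$. By \eqref{eq:Gate}, this means that its inputs lie in $K_L$ and $K_R$ and satisfy $u^L + u^R = \delta_e$. In this case the zone is all of $\Z$, and for $t \geq 0$ it holds $(M^t \zeta, +)$ at time $t$ and $(M^t \zeta, -)$ at time $-t-1$. If $\zeta$ is not successful, the head retraces its steps from the point where the run first ends or meets $D_e$. It then comes back to $(\zeta, -)$, and it stays in a bounded interval forever.

\subsection{What to do when $e \rE e'$}

In this section we assume that $e \rE e'$ and $e \neq e'$, and write $\gamma = \delta_e + \delta_{e'} \in V_E$. For a finite word $u$, we write $u + \gamma$ for the sum of $u$ and the prefix of $\gamma$ of the same length. We construct the isomorphism first on surviving inputs, then on all inputs, and then on $Y$.

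\begin{lemma}
\label{lem:Lift}
For each side $d$, there is a continuous involution $h$ of $K_d$ of the form $(u, x, s) \mapsto (u + \gamma, x', s)$.
\end{lemma}

\begin{proof}
If $(u, s)$ is $d$-admissible then so is $(u + \gamma, s)$, and their trees $S, S'$ are isomorphic. Choose homeomorphisms $\phi_{u,s} : Z(S) \to Z(S')$ with $\phi_{u+\gamma,s} = \phi_{u,s}^{-1}$. Let $x' = 0^\infty$ if $x = 0^\infty$, and let $x' = 0^{n(u+\gamma,s)} 1 \phi_{u,s}(y)$ if $x = 0^{n(u,s)} 1 y$. Near a point of the second kind, $(u,s)$ is constant, so $h$ is continuous there. It is continuous at points of the first kind because $n(u+\gamma,s) = n(u,s)$ whenever the latter is large.
\end{proof}

Let $\Omega = I^* \cup I^\N$, with the compact topology in which words are close when they are equal or have a long common prefix. For a fixed side $d$, let $\mu(\xi) \in \N \cup \{\infty\}$ be the length of the longest surviving prefix of $\xi \in \Omega$. Thus $\mu(\xi) = \infty$ if and only if $\xi \in K_d$.

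We next extend $h$ to $\Omega$, in the spirit of the Knaster--Reichbach theorem \cite{KnRe53}. We have no control over the number of words rejected at a given time, and the factor $C$ is used to absorb the differences.

\begin{lemma}
\label{lem:Extend}
For each side $d$, there is a continuous involution $\Phi_d$ of $\Omega \times C$ such that, whenever $\Phi_d(\xi, c) = (\xi', c')$,
\begin{itemize}
\item $\xi'$ has the same length and marks as $\xi$, and its public bits are those of $\xi$ plus $\gamma$,
\item $\mu(\xi') = \mu(\xi)$, and $c'$ agrees with $c$ in the first $\mu(\xi)$ digits.
\end{itemize}
\end{lemma}

\begin{proof}
Write $K = K_d$, and let $\Phi_d = h \times \ID$ on $K \times C$. For a finite word $v$, write $\bar v = v 0^\infty$. Let $r_m$ be the largest $r \leq m$ with the following property: for every surviving word $(u, x, s)$ of length $m$, there is $(\bar u, y, \bar s) \in K$ with $y|r = x|r$.

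We claim that $r_m \to \infty$. Fix $r$. If $x|r = 0^r$, we can take $y = 0^\infty$. Otherwise $u$ and $s$ vanish from position $r$ on, by the second item of Lemma~\ref{lem:Queue}. So the triple $(\bar u, x|r, \bar s)$ takes only finitely many values. If a value occurs for infinitely many $m$, then compactness gives a surviving infinite word $(\bar u, y, \bar s)$ with $y|r = x|r$. For large $m$ only such values occur, which proves the claim.

A \emph{level of height $m$} is a finite set of words of one of two kinds:
\begin{itemize}
\item all surviving words of length $m$ with given public bits and marks,
\item all words of length $m+1$ with given public bits and marks, whose last letter is the one rejected.
\end{itemize}
A word $\xi \in \Omega \setminus K$ either belongs to a level of the first kind or has a prefix in a level of the second kind. This level is unique and has height $\mu(\xi)$, and the words belonging to a given level in this sense form a clopen set. Any surviving word of length $m$ with the prescribed first $m$ public bits and marks either lies in a given level of height $m$, or extends to a word in it by a letter with private symbol $2$. In particular all levels are nonempty, since private part $0^m$ always survives.

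Adding $\gamma$ to the prescribed public bits pairs each level $\Lambda$ with a level $\Lambda'$ of the same kind and height $m$. If $\Lambda' = \Lambda$, which happens for only finitely many levels, we use the identity map on $\Lambda \times C$. Otherwise we define a bipartite graph between $\Lambda$ and $\Lambda'$. For $m \leq \max(e, e')$ we take the complete one. For larger $m$, we join $\xi \in \Lambda$ to $\xi' \in \Lambda'$ if there is $\kappa \in K$ such that
\[ \xi|r_m = \kappa|r_m \quad \text{and} \quad \xi'|r_m = h(\kappa)|r_m. \]
No vertex is isolated. Indeed, if $\xi|m = (u, x, s)$, the definition of $r_m$ gives $\kappa = (\bar u, y, \bar s) \in K$ with $\kappa|r_m = \xi|r_m$. Then $h(\kappa)|m$ survives and has public bits $u + \gamma$ and marks $s$, so it lies in $\Lambda'$ or extends to a word of $\Lambda'$. The same argument applies from the other side, as $h$ is an involution.

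For each vertex $\xi$, partition $\{\xi\} \times C$ into nonempty clopen sets, one for each edge at $\xi$. For each edge, exchange its two sets by a homeomorphism and its inverse. This gives an involution exchanging $\Lambda \times C$ and $\Lambda' \times C$. We apply it to the prefix of the input and to the digits of $c$ from position $m$ on. In the rest of the input, if there is any, we only add the corresponding part of $\gamma$ to the public bits.

This defines an involution $\Phi_d$ with the listed properties, and it is continuous outside $K \times C$. Suppose $(\xi_j, c_j) \to (\kappa, c) \in K \times C$ with $\xi_j \notin K$, and let $(\xi'_j, c'_j)$ be the images. Then $\mu(\xi_j) \to \infty$, so $c'_j \to c$. The points $\kappa_j \in K$ witnessing the edges used converge to $\kappa$, because $r_m \to \infty$. For the same reason $\lim \xi'_j = \lim h(\kappa_j) = h(\kappa)$. So $\Phi_d$ is continuous.
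\end{proof}

\begin{lemma}
\label{lem:Positive}
There is an involution $H \in \Homeo(Y)$ with $H \circ F_e \circ H = F_{e'}$.
\end{lemma}

\begin{proof}
Identify the second factor of $Y$ with $C^\Z$, so that each position $i$ has its own coordinate $c_i \in C$. Let $U_{i,t} \subset Y$ be the clopen set where the zone of cell $i$ holds $M^t(\zeta)$, with either sign, for some initial $\zeta$ with center $i$. For fixed $i$ these sets are disjoint. Let $U_i = \bigcup_t U_{i,t}$.

Put $d = R$ if $i \geq 0$ and $d = L$ if $i < 0$. We define an involution $H_i$, equal to the identity outside $U_i$. On $U_{i,t}$, let $\xi$ be the input of $\zeta$ on side $d$, and let $(\xi', c_i') = \Phi_d(\xi, c_i)$. Let $\zeta'$ be $\zeta$ with $\xi$ replaced by $\xi'$. Since $\Phi_d$ preserves the length and the value of $\mu$, Lemma~\ref{lem:Runs} shows that the runs of $\zeta$ and $\zeta'$ have the same length and the same head positions. The map $H_i$ replaces $M^t(\zeta)$ by $M^t(\zeta')$ and $c_i$ by $c'_i$, and changes nothing else. It is continuous on each $U_{i,t}$, since $\xi \in \Omega$ depends continuously on $\zeta$.

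Let $\ell = \max(e, e') + 4$. We make two observations.
\begin{itemize}
\item[(a)] On side $\bar d$ of the center, $H_i$ changes nothing beyond distance $\ell$. The two runs do the same thing on that side, except for the value of $b$. This value differs only while the last letter read on side $d$ is letter $e$ or $e'$, and at those times the head is within distance $\ell$ of the center.
\item[(b)] For every $r$ and all large enough $t$, on $U_{i,t}$ the map $H_i$ changes neither the cells within distance $r$ of $i$ nor the first $r$ digits of $c_i$. The claim about the cells follows from the second and third items of Lemma~\ref{lem:Runs}. The claim about the digits holds because a long run forces $\mu(\xi)$ to be large.
\end{itemize}
If points $y_j \in U_{i,t(j)}$ converge to $y \notin U_i$, then $t(j) \to \infty$, and (b) gives $H_i(y_j) \to y$. Thus $H_i$ is continuous.

A zone belongs to the run of at most one initial configuration, so different $H_i$ act on different zones and different coordinates of $C^\Z$. Let $H$ be the involution that applies all of them simultaneously. By (a) and the choice of $d$, the map $H_i$ changes only cells at positions at least $i - \ell$ if $i \geq 0$, and only cells at positions at most $i + \ell$ if $i < 0$. So each coordinate of $Y$ is affected by only finitely many $H_i$, and $H$ is continuous.

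The configurations occurring in runs form a set closed under $M$ and $M^{-1}$, and $H$ maps runs to runs of the same length, preserving time. So $H$ commutes with $f \times \ID$. It commutes with $a \times \ID$, since it preserves initial configurations, head positions, signs, registers, centers, sides, marks and the auxiliary layer.

Finally, the machine configuration of a zone is in $D_e$ if and only if after applying $H$ it is in $D_{e'}$. In runs this follows from \eqref{eq:Gate}, as $H$ adds $\delta_e + \delta_{e'}$ to $u^L + u^R$. Outside runs, $D_e$ and $D_{e'}$ agree and $H$ does nothing. Hence $H$ conjugates $r_{D_e} \times \ID$ to $r_{D_{e'}} \times \ID$, and therefore $F_e$ to $F_{e'}$.
\end{proof}

\subsection{Finite generation}

The radius of $f_e$ grows with $e$. To stay in one finitely-generated group, we use the commutator trick of Barrington \cite{Ba89}, as is also done in \cite{Sa20}.

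\begin{lemma}
\label{lem:FG}
There is a f.g.\ group $G_0 \leq \Aut_\#(B^\Z)$ containing all the $f_e$, and a word representing $f_e$ can be computed from $e$.
\end{lemma}

\begin{proof}
For a local set $D$ of signed configurations and $\pi \in \Alt(\{0,1\}^3)$, let $g_{D,\pi}$ apply $\pi$ to the register in every zone whose signed configuration is in $D$. Let $p$ flip the sign of every head whose first register bit is $1$. Let $G_0$ be generated by $f$, $a$, $p$ and the maps $g_{D,\pi}$, where $\pi$ is arbitrary and $D$ is one of three sets: the set of all signed configurations, the set of checkpoints with $b = 1$ and either sign, and $J = \Init \times \{+\}$.

Call $D$ \emph{available} if $g_{D,\pi} \in G_0$ for all $\pi$. We have
\[ f g_{D,\pi} f^{-1} = g_{f(D),\pi}, \qquad [g_{D,\pi}, g_{D',\pi'}] = g_{D \cap D', [\pi,\pi']}, \]
and the alternating group on eight points is perfect. So the available sets form an $f$-invariant Boolean algebra. For each $t \geq 0$,
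\[ \bigcup_{j=-t-1}^{t} f^j(J) = \bigcup_{j=0}^{t} M^j(\Init) \times \{+,-\}. \]
Taking the difference of two consecutive such sets shows that $M^{t_e}(\Init) \times \{+,-\}$ is available. Hence so is $D = D_e \times \{+,-\}$. Let $\pi$ flip the first register bit, which is an even permutation. Then $r_{D_e} = (p \circ g_{D,\pi})^2$. All these steps are effective.
\end{proof}

\subsection{Proof of the main result}

It remains to recover the $E$-class of $e$ from the system $(Y, F_e)$.

\begin{definition}
A \emph{cluster of type $p$} in a system is an uncountable set of pairwise asymptotic points whose common forward limit set contains a point of period $p$. A system has \emph{property $P_m$} if it has a point $z$ such that
\begin{itemize}
\item $\omega^-(z)$ contains a point of period $3$, and $\omega^+(z)$ contains a fixed point,
\item every $\dist_\infty$-ball around $z$ contains a cluster of type $3$ and a cluster of type $2^{m+2}$.
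\end{itemize}
\end{definition}

An embedding is injective and uniformly continuous, preserves periods, and maps limit sets onto limit sets. So if a system with property $P_m$ embeds into another system, the latter has property $P_m$ too.

\begin{lemma}
\label{lem:HasP}
The system $(Y, F_e)$ has property $P_e$.
\end{lemma}

\begin{proof}
Let $z$ hold, with sign $+$, the initial configuration with center $0$ and inputs $(0^\infty, 0^\infty, 0^\infty)$ on the left and $(\delta_e, 0^\infty, 0^\infty)$ on the right. It is successful for $e$. Let all switches be off, so that the switch at the center is off at times $t \geq 0$ and on at times $t < 0$. Taking limits along times when the head is far away, we find a fixed point in $\omega^+(z)$ and a point of period $3$ in $\omega^-(z)$.

For large $i$, replace the left input of $z$ by the words
\[ (0^\infty, \; 0^{i+1} 1 y, \; 0^i 1 0^\infty), \qquad y \in Z(S_0), \]
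and change nothing else. There are uncountably many such words, as $0 \in V_E$, and all are in $K_L$. By Lemma~\ref{lem:Runs}, the resulting points are pairwise asymptotic. Their forward limit set contains a headless point with one marked $L$-cell, which has period $3$. So they form a cluster of type $3$.

Fix a finite window. If $i$ is large enough, the orbits of these points agree with that of $z$ in the window at all times. Before stage $i$ the runs have read the same letters, and from then on the window is blank and the head crosses it at the same times with the same state and bit. So the cluster lies in any given $\dist_\infty$-ball around $z$, for large $i$.

In the same way, replacing the right input by the words
\[ (\delta_e, \; 0^{i+2^e} 1 y, \; 0^i 1^{2^e} 0^\infty), \qquad y \in Z(S_{\delta_e + \delta_e}) = Z(S_0), \]
gives clusters of type $2^{e+2}$ arbitrarily close to $z$.
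\end{proof}

\begin{lemma}
\label{lem:Negative}
If $(Y, F_e)$ has property $P_m$, then $e \rE m$.
\end{lemma}

\begin{proof}
Let $z$ witness $P_m$. We first show that it lies on a successful run. A point of odd period has no head, because of the registers, and no marked $R$-cell, because of the clocks. So the point of period $3$ in $\omega^-(z)$ has a marked $L$-cell or a center whose switch is on, and the fixed point in $\omega^+(z)$ has neither. Marks never change, so the switch of some center is toggled along the orbit of $z$. Translating in time and space, we may assume that $z$ holds $(\zeta, +)$, where $\zeta$ is initial with center $0$. The fixed point has no head, so the head of $\zeta$ does not stay bounded, and $\zeta$ is successful. Let $u^L$ and $u^R$ be its public bits, so $u^L + u^R = \delta_e$.

Choose a $\dist_\infty$-ball around $z$ so small that the orbits of its points agree with that of $z$ in the cells $-2, \ldots, 2$ at all times. Each point $z'$ of the ball holds an initial configuration with center $0$ and sign $+$. Its head never comes back with sign $-$, so it is successful. In stage $k$ of the run of $\zeta$, the head reaches the center first with bit $u^R_k + u^L_{k-1}$ and then with bit $u^R_k + u^L_k$, where $u^L_{-1} = 0$. These values determine the public bits, and they are the same for $z'$. So $z'$ also has public bits $u^L$ and $u^R$. Moreover, periodic points in $\omega^+(z')$ have no head, since at late times the only head of $z'$ crosses any given window without turning.

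Consider a cluster in the ball. Its points have the same marks and the same $C$-coordinate, since these are constant in time. They have the same switches, clocks, and belt bits outside infinite belts, since these are periodic from time $0$ on. There is at most one infinite belt, and its bits move along a folded bi-infinite line, so asymptotic points differ there in only finitely many bits. Thus the auxiliary layer and the register take only countably many values on the cluster. It follows that on at least one side $d$, the private input takes uncountably many values. On that side, the public bits and marks form a $d$-admissible pair whose tree is ill-founded.

In a cluster of type $3$ there is no marked $R$-cell, so $d = L$. Hence $u^L \in V_E$.

In a cluster of type $2^{m+2}$ there is no marked $L$-cell, so $d = R$. Then the marks form a single belt, of some length $2^{m'}$, and $u^R + \delta_{m'} \in V_E$. A headless periodic point with these marks has period $2^{m'+2}$ or $3 \cdot 2^{m'+2}$, depending on the switch at the center. Hence $m' = m$.

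Adding up, $\delta_e + \delta_m = u^L + (u^R + \delta_m) \in V_E$, that is, $e \rE m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
There is a $\Sigma^1_1$ equivalence relation to which all others reduce computably: enumerate the $\Sigma^1_1$ subsets of $\N^2$, and take the disjoint union of the equivalence relations they generate. It suffices to prove the theorem for this one relation $E$, and then $G$ serves for all.

Let $G$ be the image of $G_0$ under the homomorphism of Lemma~\ref{lem:Encoding}, and let $\alpha(n) = \hat f_n$. By Lemma~\ref{lem:FG}, the group $G$ is finitely-generated and $\alpha$ is computable. By Lemma~\ref{lem:Encoding}, a single homeomorphism $X \to Y$ conjugates $\alpha(n)$ to $F_n$ for all $n$.

The implication (1) $\implies$ (2) is trivial for $m = n$ and is Lemma~\ref{lem:Positive} otherwise. The implications (2) $\implies$ (3) $\implies$ (4) are immediate. If (4) holds, then $(Y, F_n)$ has property $P_m$ by Lemma~\ref{lem:HasP}, and Lemma~\ref{lem:Negative} gives (1).
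\end{proof}

\section{Questions}

Lemma~\ref{lem:Extend} needs an inert Cantor set alongside every computation, including those confined to finite zones. On a full shift this comes from Lemma~\ref{lem:Encoding}. An uncountable sofic shift may have isolated points, and then no such factor exists.

\begin{question}
Is dynamical isomorphism of elements of $\Aut(X)$ $\Sigma^1_1$-complete for every uncountable sofic shift $X$?
\end{question}

Property $P_m$ is preserved by embeddings, but we have no control over its behavior under factor maps.

\begin{question}
Is it $\Sigma^1_1$-complete to decide whether one RCA is a factor of another as a dynamical system?
\end{question}

Our construction uses both halves of the tape, and it uses clocks that run far away from any head. It therefore does not apply to one-sided shifts, nor to the Brin--Thompson groups, for which the exact complexity is asked in \cite[Question~7.7]{Sa26}.

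\begin{question}
Does the analog of Theorem~\ref{thm:Main} hold for $\Aut(A^\N)$ with $|A| \geq 3$? Does it hold for the standard action of $2V$?
\end{question}

\end{document}
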